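# A 12/5-approximation for min max correlation clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time 12/5-approximation for min max correlation clustering on complete graphs. The best previous ratio was 3. For every fixed ε > 0, we also compute in polynomial time a clustering of cost at most (7/3 + ε)·OPT + 2/3. The proof reduces the min max objective to a weighted set cover problem, which we solve approximately by local search.

## 1. Introduction

Let $G=(V,E)$ be a graph on $n$ vertices. Its edges are the positive pairs of a complete signed graph, and its non-edges are the negative pairs. Write $N_v$ for the closed neighborhood of $v$. The cost of a partition $\Pi$ of $V$ is
$$\max_{C\in\Pi}\ \max_{v\in C}\ |N_v\triangle C| .$$
*Min max correlation clustering* asks for a partition of minimum cost, denoted by OPT.

**Previous results.** Puleo and Milenkovic [1] introduced the problem, proved it NP-hard, and gave a 48-approximation. The ratio was then improved as follows.

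| Authors | Ratio |
|---|---|
| Charikar, Gupta and Schwartz [2] | 7 |
| Kalhan, Makarychev and Zhou [3] | 5 |
| Heidrich, Irmai and Andres [4] | 4 |
| Cao, Roche and Su [5] | 3 |

To our knowledge, 3 is the best ratio known, and it is reported as such in a paper of August 2026 [6].

**New result.**

> **Theorem 1.**
>
> (i) For every fixed $\varepsilon>0$, a deterministic polynomial-time algorithm finds a partition of cost at most $(7/3+\varepsilon)\,\mathrm{OPT}+2/3$.
>
> (ii) A deterministic polynomial-time algorithm finds a partition of cost at most $(12/5)\,\mathrm{OPT}$.

The running times are polynomials of large degree. The improvement concerns the approximation ratio only.

**Method.** The algorithms of [4, 5] rely on the fact that the optimal clustering of the vertices of large degree is uniquely determined. This fails for degrees below about $3\,\mathrm{OPT}$, so we do not try to recover that clustering.

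Instead, we *cover* the vertices of large degree by sets that would each be a cheap cluster, allowing overlaps. A maximum flow then tries to make these sets disjoint while removing few vertices from each. If it fails, it exhibits a congested subfamily. We show how to replace that subfamily by one of smaller total weight, so the process terminates.

**Borrowed ideas.** The comparison of neighborhoods and the use of singletons for vertices of small degree come from [4, 5]. Our local search uses Rosenthal's potential [7], which Gupta, Lee and Li [8] applied to set cover. Lemma 4 uses the standard energy argument behind the perceptron algorithm and weak regularity [9]. For $\mathrm{OPT}\le10$, part (ii) uses the following known result.

> **Fact** (Minty [10]; Nakamura and Tamura [11]). A maximum-weight independent set in a claw-free graph can be found in polynomial time.

## 2. Setup

If $\mathrm{OPT}=0$, the connected components of $G$ are an optimal partition. Otherwise we may assume that $\varphi=\mathrm{OPT}\ge1$ is known. Indeed, we can try every $\varphi\le n$, abort any run that fails or exceeds the time bound, and return the best partition found. For the analysis, fix an optimal partition $\mathcal P$.

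If $v,w$ lie in the same cluster of $\mathcal P$, then $|N_v\triangle N_w|\le2\varphi$ by the triangle inequality. If they lie in different clusters, each element of $N_v\cap N_w$ is a disagreement for $v$ or for $w$, so $|N_v\cap N_w|\le2\varphi$. Hence, as observed in [4], the cluster of a vertex $v$ with $|N_v|>4\varphi$ is exactly
$$\{w:\ |N_v\cap N_w|>|N_v|/2\}.$$

We output these clusters. Let $W$ be the set of remaining vertices. It is a union of clusters of $\mathcal P$, and $|N_v|\le4\varphi$ for all $v\in W$. Neighborhoods are always taken in the original graph.

Fix a rational constant $\gamma\in(0,1/2]$ and put
$$k=\lfloor(1+\gamma)\varphi\rfloor,\qquad b=\Big\lfloor\frac{(1+\gamma)(k-1)}3\Big\rfloor+1,\qquad u=\frac b{1+\gamma}.$$
Then $\varphi\le k$, $\ k-1<3u$, and $2/3\le u\le b$. In particular $k\le5u$. We will partition $W$ at cost at most
$$2k+b\ \le\ \frac{7+\gamma}3\,k+\frac23\ \le\ \Big(\frac73+3\gamma\Big)\varphi+\frac23. \tag{1}$$

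Let
$$H=\{v\in W:\ |N_v|\ge2k+b+2\}.$$
A vertex of $W\setminus H$ has cost at most $2k+b$ as a singleton.

Call a set $A\subseteq W$ **good** if it meets $H$ and $|N_v\triangle A|\le k$ for all $v\in A$. Every cluster of $\mathcal P$ that meets $H$ is good. A good set satisfies $k+b+2\le|A|\le5k$, so its *normalized size*
$$x(A)=\frac{|A|-k-1}{u}$$
lies in $(1+\gamma,\,20]$.

For real $x\ge1$ define
$$\omega(x)=\frac{x-1}{\sqrt x},\qquad \sigma(x)=\frac1{\sqrt x},\qquad\text{so that}\quad \omega(x)+\sigma(x)=\sqrt x .$$
The function $\omega$ is increasing and concave, and $\sigma$ is convex. A function of $x$ applied to a good set $A$ is evaluated at $x(A)$. We call $\omega(A)$ the **weight** of $A$; it lies in $(0,5)$. The weight $\omega(\mathcal A)$ of a family is the sum of the weights of its members.

**Lemma 2.** If two good sets $A,C$ intersect, then $|A\cap C|-1\ge u\sqrt{x(A)\,x(C)}$.

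*Proof.* Take $v\in A\cap C$. Then $|A\triangle C|\le|A\triangle N_v|+|N_v\triangle C|\le2k$. Therefore
$$|A\cap C|-1\ \ge\ \frac{|A|+|C|}2-k-1\ =\ u\,\frac{x(A)+x(C)}2 .$$
Apply the AM–GM inequality. ∎

For $v\in H$, let $\Gamma(v)=\{w\in H:|N_v\triangle N_w|\le2k\}$. This set contains every vertex of $H$ in the optimal cluster of $v$.

**Lemma 3.** Let $v\in H$ and $m\ge1$. Let $C_0,\dots,C_m$ be distinct clusters of $\mathcal P$ that meet $\Gamma(v)$, with $v\in C_0$. Then
$$\sum_{i=0}^m x(C_i)\le7-m .$$
In particular, $m\le2$.

*Proof.* We have $|N_v\triangle C_0|\le k$, and the triangle inequality gives $|N_v\triangle C_i|\le3k$ for $i\ge1$. Since the clusters are disjoint,
$$(3m+1)k\ \ge\ \sum_{i=0}^m\big(|N_v|+|C_i|-2|N_v\cap C_i|\big)\ \ge\ (m-1)|N_v|+\sum_{i=0}^m|C_i| .$$
Substituting $|N_v|\ge2k+b+2$ and subtracting $(m+1)(k+1)$ gives
$$u\sum_{i=0}^m x(C_i)\ \le\ 2(k-1)-(m-1)(b+3)\ \le\ 6u-(m-1)u .$$
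Every $x(C_i)$ exceeds 1, so $m+1<7-m$. ∎

## 3. Polynomially many candidate sets

**Lemma 4.** In polynomial time we can compute a family $\mathcal F$ of good sets with the following property. For every $C\in\mathcal P$ that meets $H$, some $\widehat C\in\mathcal F$ satisfies $C\cap H\subseteq\widehat C$ and $|\widehat C|\le|C|$.

*Proof.* Let $\xi=\gamma/6$. Choose a constant $\varphi_0$ such that $(5\varphi+1)e^{-\xi^2\varphi/12}<1$ for all $\varphi>\varphi_0$. If $\varphi\le\varphi_0$, we list all good sets $A$ with $|A\triangle N_v|\le\varphi$ for some $v\in H$, and take $\widehat C=C$.

Now let $\varphi>\varphi_0$ and fix $C$. We construct $\widehat C$ from a guess with polynomially many possible values. The family $\mathcal F$ consists of all good sets obtained from any of the guesses.

*The guess.* We guess $s=|C|\le5\varphi$ and a vector $y\in\mathbb Q^V$ such that
$$|\langle\mathbf 1_{N_w},\,\mathbf 1_C-y\rangle|\le\xi\varphi\qquad\text{for all }w\in W. \tag{2}$$
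To see that few vectors suffice, start from $y=0$. While some $w$ violates (2), add $\pm\frac\xi4\mathbf 1_{N_w}$ to $y$, using the sign of the inner product. Since $|N_w|\le4\varphi$, this decreases $\|\mathbf 1_C-y\|_2^2$ by at least
$$2\cdot\frac\xi4\cdot\xi\varphi-\frac{\xi^2}{16}\cdot4\varphi=\frac{\xi^2\varphi}4 .$$
The initial value is at most $5\varphi$, so there are at most $20/\xi^2$ steps. Thus it suffices to try $n^{O(1/\xi^2)}$ vectors $y$.

*A linear program.* Let
$$R=\{w\in W:\ |N_w|+s-2\langle\mathbf 1_{N_w},y\rangle\le(1+2\xi)\varphi\}.$$
By (2), $C\subseteq R$, and every $w\in R$ has $|N_w\triangle C|\le(1+4\xi)\varphi\le4\varphi/3$. On the other hand, a vertex $w\in H\setminus C$ has $|N_w\cap C|\le\varphi$, and hence $|N_w\triangle C|\ge\varphi+b+2>4\varphi/3$. So $R\cap H=C\cap H$.

Find $\lambda\in[0,1]^V$ that vanishes outside $R$, equals 1 on $R\cap H$, and satisfies
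$$\sum_v\lambda_v\le s,\qquad \sum_{v\in N_w}(1-\lambda_v)+\sum_{v\notin N_w}\lambda_v\le(1+4\xi)\varphi\quad\text{for all } w\in R .$$
This linear program is feasible, because $\mathbf 1_C$ is a solution.

*Rounding.* Let $Z$ contain each vertex $v$ independently with probability $\lambda_v$. Put $\theta=\xi/6$ and $\rho=1+\theta$. If $Y$ is a sum of independent 0/1 variables with $\mathbb EY\le\mu\le5\varphi$, then
$$\mathbb E\,\rho^{\,Y-\lceil\mu+\xi\varphi\rceil}\le e^{\theta\mu-(\theta-\theta^2/2)(\mu+\xi\varphi)}\le e^{-\theta\xi\varphi+3\theta^2\varphi}=e^{-\xi^2\varphi/12}.$$
This applies to $|Z|$ with $\mu=s$. It also applies to $|N_w\triangle Z|$ conditioned on $w\in Z$, with $\mu=(1+4\xi)\varphi$; the conditioning does not increase the mean, since $w\in N_w$. Hence
$$\Psi=\rho^{\,|Z|-\lceil s+\xi\varphi\rceil}+\sum_{w\in Z}\rho^{\,|N_w\triangle Z|-\lceil(1+5\xi)\varphi\rceil}$$
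has expectation at most $(1+s)e^{-\xi^2\varphi/12}<1$.

After fixing the membership of any set of vertices, the conditional expectation of $\Psi$ is a sum of at most $n+1$ explicit rational products. So the method of conditional expectations finds, in polynomial time, an outcome $Z$ with $\Psi<1$. This set satisfies
$$Z\cap H=C\cap H,\qquad |Z|<s+\xi\varphi,\qquad |N_w\triangle Z|<(1+5\xi)\varphi\ \text{ for all }w\in Z .$$

Since $|Z\cap H|\le s$, we can delete at most $\xi\varphi$ vertices of $Z\setminus H$ to obtain a set $\widehat C$ of size at most $s$. Each $w\in\widehat C$ has $|N_w\triangle\widehat C|\le(1+\gamma)\varphi$. The left side is an integer, so it is at most $k$, and $\widehat C$ is good. ∎

## 4. An inequality for the charging argument

**Lemma 5.** There is a function $q:[1,\infty)\to[0,\infty)$ such that, with $p=\omega/2-q$, the following hold for all $x,y,z\ge1$:

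- (a) $q(x)\le\omega(x)/6$ and $q(x)\le\sigma(x)$.
- (b) If $x+y\le6$, then $q(x)+p(y)\le\sigma(x)$.
- (c) If $z\le y$ and $x+y+z\le5$, then $q(x)+p(y)+\omega(z)\le\sigma(x)$.

*Proof.* Let $\alpha=\sqrt{3/5}=0.7745\ldots$ and $\beta=\sqrt{1/3}=0.5773\ldots$, and define
$$f_1(x)=\frac{\omega(x)}2-\frac{\beta x}4,\qquad \ell_1(x)=\frac{\beta x}{12},\qquad F_1(x)=\sigma(x)-\frac{\beta(6-x)}4,$$
$$f_2(x)=\frac{3\omega(x)}2-\alpha\Big(x-\frac{11}{15}\Big),\qquad \ell_2(x)=\frac{\alpha(3x-4)}{15},\qquad F_2(x)=\sigma(x)-\alpha\Big(\frac{53}{30}-\frac x2\Big).$$
Put $q=\max\{0,f_1,f_2\}$ on $[1,5]$, and $q=0$ for $x>5$. We first show that
$$q\le\min\{\omega/6,\,F_1,\,F_2\}\quad\text{on }[1,5]. \tag{3}$$

Each $f_i$ is concave and each $F_i$ is convex. The line $\ell_1$ is tangent to both $f_1$ and $F_1$ at $x=3$. The line $\ell_2$ is tangent to both $f_2$ and $F_2$ at $x=5/3$. Hence
$$f_i\le\ell_i\le F_i\qquad(i=1,2).$$
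The tangents to $\omega$ at $3$ and at $49/25$ give
$$\omega(x)\le\frac{2\beta x}3,\qquad \omega(x)\le\frac{185}{343}x-\frac{13}{35}\le0.5394x-0.3714 .$$

We now check the remaining comparisons in (3) for each of the three functions defining $q$.

*The function $0$.* Clearly $\omega\ge0$ and $F_1\ge\ell_1\ge0$. By AM–GM,
$$\frac1{2\sqrt x}+\frac1{2\sqrt x}+\frac{\alpha x}2\ \ge\ \frac32\alpha^{1/3}\ \ge\ \frac{53}{30}\alpha,$$
where the last step holds because $\alpha^2=3/5\le(45/53)^3$. So $F_2\ge0$.

*The function $f_1$.* Since $\omega/3\le2\beta x/9\le\beta x/4$, we have $f_1\le\omega/6$. Also, for $x\ge1$,
$$f_1\le0.1254x-0.1857\le0.1549x-0.2066\le\ell_2\le F_2 .$$

*The function $f_2$.* For $x\le4/3$ we have $f_2\le\ell_2\le0$, and the first case applies. For $x\ge4/3$, use $\alpha(x-11/15)\ge0.7745x-0.5681$ to get
$$f_2\le0.0346x+0.011\le0.0481x\le\ell_1\le F_1,\qquad f_2-\omega/6\le0.0729-0.0553x\le0 .$$

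This proves (3). Part (a) follows, since $\omega/6=(x-1)\sigma/6\le\sigma$ on $[1,5]$.

In (b), both $x$ and $y$ are at most 5. Using $q(y)\ge f_1(y)$ and then (3),
$$p(y)\le\frac{\beta y}4\le\frac{\beta(6-x)}4=\sigma(x)-F_1(x)\le\sigma(x)-q(x).$$

In (c), we have $z\le2$ and $y\le3$. By concavity,
$$\omega(y)-\omega(z)\ge\big(\omega(3)-\omega(2)\big)(y-z)\ge\frac\alpha2(y-z),$$
because $\omega(3)-\omega(2)>0.44>\alpha/2$. Using $q(y)\ge f_2(y)$, then $y+z\le5-x$, and then (3),
$$p(y)+\omega(z)\le\alpha\Big(\frac{y+z}2-\frac{11}{15}\Big)\le\alpha\Big(\frac{53}{30}-\frac x2\Big)=\sigma(x)-F_2(x)\le\sigma(x)-q(x).\qquad∎$$

## 5. Finding a light cover

For $X\subseteq H$, let $\mathcal P_X$ be the set of clusters of $\mathcal P$ that meet $X$, and put
$$B(X)=\sum_{C\in\mathcal P_X}\sqrt{x(C)} .$$

**Lemma 6.** Given $X\subseteq H$, we can find in polynomial time a subfamily of $\mathcal F$ that covers $X$ and has weight at most $(1+\gamma/50)\,B(X)$.

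*Proof.* Put $\eta=\gamma/100$ and $L=\lceil90/\eta\rceil$. Let $h(j)=1+\frac12+\dots+\frac1j$, with $h(0)=0$. The function $h$ is subadditive.

**Step 1: groups.** Partition $X$ greedily into groups $X_1,\dots,X_g$. At step $i$, pick a vertex $v_i\in X$ that is not yet in a group, and let $X_i$ consist of all vertices of $X\cap\Gamma(v_i)$ that are not yet in a group.

Say that group $i$ *owns* the cluster of $\mathcal P$ containing $v_i$. After step $i$, every vertex of $X$ in that cluster belongs to a group. This has two consequences:

- Each cluster has at most one owner, so $g\le|\mathcal P_X|\le B(X)$.
- If $X_i$ meets a cluster owned by $i'\ne i$, then $i'>i$.

By Lemma 3, each group meets at most three clusters.

**Step 2: local search.** A *plan* assigns to each group $i$ a family $\mathcal A_i\subseteq\mathcal F$ of at most three sets that covers $X_i$. One plan, unknown to the algorithm, is
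$$\mathcal A_i^*=\{\widehat C:\ C\in\mathcal P,\ C\cap X_i\ne\emptyset\}.$$
So plans exist, and we can find one by enumeration for each group. For a plan, define
$$n_A=|\{i:A\in\mathcal A_i\}|,\qquad \Phi=\sum_{A\in\mathcal F}\omega(A)\,h(n_A).$$

A *move* changes $\mathcal A_i$ for at most $9L$ indices $i$. There are polynomially many moves. We evaluate the decrease in $\Phi$ of each move to within $\eta/4$, and make a move whenever its computed decrease is at least $\eta/2$. Since $0\le\Phi\le15g$, the search stops after $O(g/\eta)$ moves. At that point, no move decreases $\Phi$ by more than $\eta$. We output $\mathcal A=\bigcup_i\mathcal A_i$.

For a set $I$ of at most $9L$ groups, let $m_C(I)$ be the number of groups in $I$ that meet $C$. Consider replacing $\mathcal A_i$ by $\mathcal A_i^*$ for all $i\in I$. Removing the old families decreases $\Phi$ by at least $\sum_{i\in I}\sum_{A\in\mathcal A_i}\omega(A)/n_A$. Inserting the new families increases it by at most $\sum_C\omega(C)h(m_C(I))$, by subadditivity and $\omega(\widehat C)\le\omega(C)$. So the first quantity exceeds the second by at most $\eta$.

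Summing over any partition $\mathcal I$ of the groups into parts of size at most $9L$ gives
$$\omega(\mathcal A)\le\eta g+\sum_{C\in\mathcal P_X}\omega(C)\sum_{I\in\mathcal I}h(m_C(I)). \tag{4}$$
It remains to choose $\mathcal I$. This choice is used only in the analysis.

**Step 3: choosing $\mathcal I$.** If a group meets clusters other than the one it owns, call a largest of them its *target*. If there is a second such cluster, call it the group's *spare*. Let $j_C$ and $s_C$ be the numbers of groups that have $C$ as their target and as their spare, respectively.

For each $C\in\mathcal P_X$, split the $j_C$ groups that target $C$ into $\lfloor j_C/9\rfloor$ *bundles* of nine groups and one last bundle of $j_C\bmod9$ groups. Add the owner of $C$, if there is one, to the last bundle. Discard empty bundles. Every bundle has at most nine groups. Every group lies in one bundle as an owner, and in one more if it has a target. So there are at most $2g$ bundles.

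For each group with a target, draw an arc from the bundle in which it is the owner to its other bundle. Every bundle has out-degree at most 1. By Step 1, owner indices increase along directed paths, so there is no directed cycle. The bundles therefore form a rooted forest, with arcs pointing to parents. Two bundles share a group only if they are adjacent.

While some node has a subtree with at least $L$ nodes, choose a lowest such node, call it *broken*, and remove its subtree. At most $2g/L$ bundles are broken. Deleting just the broken nodes from the original forest leaves components with fewer than $L$ nodes each.

For each of these components, make the union of its bundles a part of $\mathcal I$. These parts are disjoint and have size at most $9L$. Each remaining group forms a part by itself.

**Step 4: charging.** Every unbroken bundle lies within one part. By subadditivity, $\sum_Ih(m_C(I))$ is at most the sum of the following terms:

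- $h(|K|)$ for each unbroken bundle $K$ of $C$;
- $9$ for each broken bundle of $C$;
- $s_C$.

Since weights are below 5, the broken bundles contribute at most $5\cdot9\cdot2g/L\le\eta g$ to (4).

We claim that
$$\omega(C)\sum_{K\text{ bundle of }C}h(|K|)\ \le\ \omega(C)+q(C)+j_C\,p(C). \tag{5}$$
If $j_C=0$, the sum is at most 1, and (5) holds. Suppose $j_C\ge1$. Since $h(9)\le3$ and $h(r+1)\le7/6+r/3$ for all integers $r\ge0$, the sum is at most $7/6+j_C/3$. The right side of (5) exceeds $\omega(C)(7/6+j_C/3)$ by
$$(j_C-1)\big(\omega(C)/6-q(C)\big),$$
which is nonnegative by Lemma 5(a). This proves (5).

Substituting into (4), and reading absent terms as zero, we obtain
$$\omega(\mathcal A)\le2\eta g+\sum_{C\in\mathcal P_X}\big(\omega(C)+q(C)\big)+\sum_{i=1}^g\big(p(\text{target of }i)+\omega(\text{spare of }i)\big).$$

Charge the $i$-th term of the last sum to the cluster owned by group $i$. For each $C\in\mathcal P_X$, the sum of $q(C)$ and the charge to $C$ is at most $\sigma(C)$:

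- If $C$ has no owner, or its owner has no target, this is Lemma 5(a).
- If the owner has a target but no spare, the two normalized sizes sum to at most 6 by Lemma 3, and Lemma 5(b) applies.
- If the owner has both, the three normalized sizes sum to at most 5 by Lemma 3, and Lemma 5(c) applies.

Therefore
$$\omega(\mathcal A)\le2\eta g+\sum_{C\in\mathcal P_X}\big(\omega(C)+\sigma(C)\big)=2\eta g+B(X)\le(1+\gamma/50)\,B(X).\qquad∎$$

## 6. From covers to partitions

**Lemma 7.** Let $\mathcal A\subseteq\mathcal F$ be an inclusion-minimal cover of $H$. In polynomial time we can find either

- a partition of $W$ of cost at most $2k+b$, or
- a cover $\mathcal A'\subseteq\mathcal F$ of $H$ with $\omega(\mathcal A')\le\omega(\mathcal A)-\gamma/10$.

*Proof.* By minimality, each $A\in\mathcal A$ has a vertex $z_A$ that lies in no other member of $\mathcal A$. Put $A^-=A\setminus\{z_A\}$, and define the positive integer
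$$d(A)=|A|-k-b-1=u\,\big(x(A)-1-\gamma\big).$$
By maximum flow, assign as many vertices as possible to members of $\mathcal A$, subject to two constraints. Each vertex $w$ is assigned to at most one set $A$, which must satisfy $w\in A^-$. Each set $A$ receives at most $d(A)$ vertices.

**Case 1: every $A$ receives $d(A)$ vertices.** Assign $z_A$ to $A$ as well. Assign every other unassigned vertex of $\bigcup\mathcal A$ to any member containing it. This gives disjoint sets $S_A\subseteq A$ that cover $H$ and satisfy $|A\setminus S_A|\le k+b$. For $v\in S_A$,
$$|N_v\triangle S_A|\le|N_v\triangle A|+|A\setminus S_A|\le2k+b .$$
The remaining vertices of $W$ lie outside $H$, and we make them singletons. The resulting partition has cost at most $2k+b$.

**Case 2: some $A_0$ receives fewer than $d(A_0)$ vertices.** Let $\mathcal J$ be the smallest subfamily that contains $A_0$ and is closed under the following rule: if $A\in\mathcal J$ and a vertex of $A^-$ is assigned to $A'$, then $A'\in\mathcal J$. Every vertex of $U=\bigcup_{A\in\mathcal J}A^-$ is assigned, since otherwise there would be an augmenting path. By closure, it is assigned to a member of $\mathcal J$.

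Let $X=H\cap\bigcup\mathcal J$. Give each vertex of $U$ the *value* $1/(u\sqrt{x(A)})$, where $A$ is the set to which it is assigned.

We show that for each $C\in\mathcal P_X$, the vertices of $C\cap U$ have total value at least $\sqrt{x(C)}$. Let $A$ be a largest member of $\mathcal J$ that meets $C$. By Lemma 2,
$$|A^-\cap C|\ge u\sqrt{x(A)\,x(C)} .$$
Each vertex of $A^-\cap C$ is assigned to a member of $\mathcal J$ that meets $C$, and that member is no larger than $A$. So each of these vertices has value at least $1/(u\sqrt{x(A)})$, which gives the bound.

The clusters of $\mathcal P$ are disjoint, so $B(X)$ is at most the total value of $U$. Hence
$$B(X)\le\sum_{A\in\mathcal J}\frac{d(A)}{u\sqrt{x(A)}}=\sum_{A\in\mathcal J}\Big(\omega(A)-\frac{\gamma}{\sqrt{x(A)}}\Big)\le\omega(\mathcal J)-\frac{\gamma|\mathcal J|}5 .$$
In particular, $B(X)\le5|\mathcal J|$. Lemma 6 now gives a cover $\mathcal J'\subseteq\mathcal F$ of $X$ with
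$$\omega(\mathcal J')\le B(X)+\frac{\gamma|\mathcal J|}{10}\le\omega(\mathcal J)-\frac\gamma{10}.$$
Take $\mathcal A'=(\mathcal A\setminus\mathcal J)\cup\mathcal J'$. ∎

**Proof of Theorem 1(i).** Choose a rational $\gamma$ with $0<\gamma\le\min\{1/2,\varepsilon/3\}$, and compute $\mathcal F$ by Lemma 4. This family covers $H$. Start with an inclusion-minimal subcover, which has weight at most $5n$.

Apply Lemma 7 repeatedly, deleting redundant sets after each round. Weights are positive, so after $O(n/\gamma)$ rounds we obtain a partition of $W$ of cost at most $2k+b$. The clusters outside $W$ have cost at most $\varphi$. Inequality (1) completes the proof. ∎

## 7. Small optimum, and the ratio 12/5

A separate argument handles the instances on which the additive term in part (i) matters.

**Lemma 8.** If $\varphi=\mathrm{OPT}\ge1$, a partition of cost at most $\lfloor5\varphi/2\rfloor-1$ can be found in time $n^{O(\varphi)}$.

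*Proof.* Let $H_0=\{v\in V:|N_v|>5\varphi/2\}$. List all sets $A\subseteq V$ that meet $H_0$ and satisfy $|N_v\triangle A|\le\varphi$ for all $v\in A$. Each differs from some neighborhood in at most $\varphi$ vertices, so this takes time $n^{O(\varphi)}$.

Every listed set has more than $3\varphi/2$ elements. If two listed sets $A,A'$ intersect, then $|A\triangle A'|\le2\varphi$, and so
$$|A\cap A'|\ge\frac{|A|+|A'|}2-\varphi>\frac{|A|}2-\frac\varphi4>\frac{|A|}3 .$$
Thus no listed set meets three pairwise disjoint listed sets. In other words, the intersection graph of the list is claw-free.

Give each listed set $A$ the weight $|A\cap H_0|$, and compute a maximum-weight independent set using the Fact from Section 1. The optimal clusters that meet $H_0$ form an independent set of weight $|H_0|$. So the computed sets are disjoint and cover $H_0$.

Output these sets, and make all other vertices singletons. Vertices in the computed sets have cost at most $\varphi\le\lfloor5\varphi/2\rfloor-1$. Each singleton $v$ has cost $|N_v|-1\le\lfloor5\varphi/2\rfloor-1$. ∎

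**Proof of Theorem 1(ii).** Run the algorithm of Lemma 8 for $\varphi=1,\dots,10$, and the algorithm of part (i) with $\varepsilon=1/165$. Return the best partition found. The case $\mathrm{OPT}=0$ was handled in Section 2.

If $1\le\mathrm{OPT}\le10$, the cost is at most $\frac52\mathrm{OPT}-1\le\frac{12}5\mathrm{OPT}$. If $\mathrm{OPT}\ge11$, the approximation ratio is at most
$$\frac73+\frac1{165}+\frac2{33}=\frac{12}5 .\qquad∎$$
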